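\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\itshape Q.E.D.}
\def\ve{\varepsilon}
\def\Eis{{\mathfrak E}}
\def\Stil{{\widetilde S}}
\def\R{{\mathbb R}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}

\title{Pseudo-Laplacians with prescribed zeta zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bombieri and Garrett attached a self-adjoint operator to each finite real combination of Heegner distributions on the modular curve. They showed that, on the Riemann Hypothesis and pair correlation, at most $94\%$ of the zeros of $\zeta(s)$ give eigenvalues, and suggested that perhaps none do. We make their bound uniform in the discriminants, and prove a converse. Under the same hypotheses, with discriminants up to $T^A$, the least possible proportion of zeros up to height $T$ that fail to give eigenvalues has exact order $(A+2)^{-3}$. The construction is unconditional: every finite set of critical zeros occurs in the discrete spectrum of such an operator, and a positive proportion of the zeros up to height $T$ can be obtained with $A$ bounded. For $A<1/3$, given a zero-free half-plane, the proportion tends to zero uniformly in the coefficients. Finally, the operator attached to a single large discriminant $d$ has no eigenvalues at all below $|d|^{1/5-\ve}$.
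\end{abstract}

\tableofcontents

\section{Introduction}

Here is the simplest instance of Theorem \ref{design}. Choose finitely many zeros $s$ of $\zeta(s)$ on the critical line. Then there is a finite real combination $\theta=\sum_d\nu_d\theta_d$ of Eisenstein-Heegner distributions such that all the numbers $\lambda_s=s(1-s)$ are eigenvalues of the pseudo-Laplacian $\Stil_\theta$. This operator is the Friedrichs extension of the restriction of $-\Delta$ to $\ker\theta$, on the non-cuspidal part of $L^2(SL_2(\mathbb Z)\backslash\mathfrak H)$.

The case $\theta=\theta_{-3}$ goes back to Colin de Verdi\`ere \cite{CdV}, who was led by Hejhal's work \cite{He} to propose a relation between its eigenvalues and the zeros of $\zeta(s)$. Bombieri and Garrett \cite{BG} made the construction rigorous, and proved that an eigenvalue $\lambda_w>\frac14$ requires $\theta E_w=0$. Every non-trivial zero of $\zeta(s)$ satisfies this condition, for every combination $\theta$. They also found an obstruction: for fixed $\theta$, spectral parameters at height $T$ are at least $(\pi-o(1))/\log T$ apart. With the Riemann Hypothesis and Montgomery's pair correlation conjecture \cite{Mo}, this gives their bound of $94\%$. They remark that the discrete spectrum might be empty \cite[\S7.5]{BG}, and leave open whether any zero gives an eigenvalue.

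We ask how many zeros can be obtained, in terms of the size of the discriminants. Let $\HH(D)$ be the set of non-zero real combinations of the $\theta_d$ with $|d|\le D$. Let $N(T)$ count all zeros of $\zeta(s)$ up to height $T$, and put
\[
p(T,D)=\frac1{N(T)}\max_{\theta\in\HH(D)}
\#\Big\{0<\gamma\le T:\ \zeta(\tfrac12+i\gamma)=0,\ \tfrac14+\gamma^2\text{ is an eigenvalue of }\Stil_\theta\Big\}.
\]
Under the hypotheses of \cite{BG}, Theorem \ref{optimal} shows that for each $A>0$ and all large $T$,
\[
1-p(T,T^A)\;\asymp\;(A+2)^{-3},
\]
with absolute implied constants. Thus the spacing obstruction accounts for the true order of the loss, and no bound below $100\%$ holds for all $A$.

Behind this is the unconditional Theorem \ref{design}, a converse to the spacing bound. Suppose that $\log D\ge C\log T$. The spectral parameters up to height $T$ must then be $\gg1/\log D$ apart. Conversely, any set of critical zeros up to that height which are $C/\log D$ apart can be put into the spectrum, apart from exceptions whose number is bounded in terms of the number of zeros left out of the set. In particular, $p(T,T^{A})\gg1$ unconditionally for some fixed $A$ (Corollary \ref{positive}).

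A power of $T$ is needed for this. Theorem \ref{small} gives
\[
p(T,T^A)\;\ll_A\;(\log T)^{-1/30}\qquad(0<A<\tfrac13).
\]
Pair correlation is not used here. We assume only that $\zeta(s)$ and the quadratic $L$-functions have a common zero-free half-plane $\Re(s)>\sigma_0$ with $\sigma_0<1$. The recent preprint \cite{OA} asserts this with $\sigma_0=7/8$; we keep it as an explicit hypothesis.

For the operator attached to one complex quadratic field, the suggestion of \cite{BG} is correct in a long initial range. By the unconditional Theorem \ref{single}, for $|d|$ large $\Stil_{\theta_d}$ has no eigenvalue up to $|d|^{1/5-\ve}$. So a given zero of $\zeta(s)$ gives an eigenvalue for at most finitely many fields.

The construction has three steps. First, averages of the $\theta_d$ imitate any well-behaved multiple of $\zeta(s)$. The idea of averaging over $d$, by the first moment of Goldfeld and Hoffstein \cite{GH}, already appears in \cite[\S5.9]{BG}. We need uniformity in the height and in the weight, and prove the required form directly. Second, a dimension count, of the kind used in Landau's work on sampling \cite{La}, produces multiples of $\zeta(s)$ concentrated in a given gap between zeros. Third, a fixed-point argument combines these so as to satisfy all the eigenvalue conditions exactly.

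Several things are not proved here. We do not determine the constant in the asymptotic behavior of $1-p(T,T^A)$, nor the least $A$ that allows a positive proportion; counting parameters suggests $A=1$. We do not decide whether $\Stil_{\theta_d}$ has large eigenvalues. Also, our $\theta$ depends on $T$ and is built from zeros already known to be on the line, so it gives no information on the Riemann Hypothesis.

\section{Eigenvalues of pseudo-Laplacians}

\subsection{Heegner distributions and their spectral measures}

Write $s=\sigma+it$. A \emph{critical ordinate} is a number $\gamma>0$ with $\zeta(\frac12+i\gamma)=0$. Implied constants may depend on $\ve$.

As in \cite[\S3]{BG}, $\Eis^0$ is the orthogonal complement of the cuspforms, and $\Eis^r$ are the associated Sobolev spaces. The Eisenstein series satisfies $E_s=c_sE_{1-s}$, where $c_s=\xi(2-2s)/\xi(2s)$ and $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The function $c_s(s-1)/s$ is holomorphic and of polynomial growth in $\sigma\ge\frac12$, and has modulus $1$ on the boundary. By Phragm\'en-Lindel\"of,
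\begin{equation}\label{inner}
|c_s\,(s-1)/s|\le1\qquad(\sigma\ge\tfrac12).
\end{equation}

The letter $d$ denotes a negative fundamental discriminant, and $y_d=\sqrt{|d|}/2$. The distribution $\theta_d\in\Eis^{-1}$ is the non-cuspidal part of the sum of the Dirac masses at the Heegner points of discriminant $d$, weighted by $\frac13,\frac12$ for $d=-3,-4$. For $\theta=\sum\nu_d\theta_d$,
\begin{equation}\label{period}
\theta E_s=\frac{\zeta(s)}{\zeta(2s)}\,g(s),\qquad
g(s)=\sum_d\nu_d\,y_d^s\,L(s,\chi_d),\qquad \theta(1)=\frac2\pi\,g(1).
\end{equation}
With $G(s)=(4/\pi)^{s/2}\Gamma(\frac{s+1}2)$, the product $G(s)g(s)$ is invariant under $s\to1-s$. If the $\nu_d$ are not all zero, then $\theta\notin\Eis^0$ (see \cite[\S4.4]{BG}, or Lemma \ref{lower} below), so that $\Stil_\theta$ is defined.

Put $F(t)=|\theta E_{\frac12+it}|^2$. The spectral measure $\mu$ of $\theta$, and its Cauchy transform, are given by
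\[
\int\phi\,d\mu=\frac3\pi\,\theta(1)^2\phi(0)+\frac1{2\pi}\int_0^\infty\phi(\tfrac14+t^2)F(t)\,dt,
\qquad m_\theta(\lambda)=\int\frac{d\mu(x)}{x-\lambda}.
\]

\subsection{The eigenvalue condition}

The following is the Aronszajn-Donoghue criterion \cite{Do}; compare \cite[\S6.6]{BG}.

\begin{lem}\label{criterion}
A number $\lambda>0$ is an eigenvalue of $\Stil_\theta$ if and only if $(x-\lambda)^{-1}\in L^2(\mu)$ and $m_\theta(\lambda)=0$. For $\lambda=\frac14+\tau^2$ with $\tau>0$, the first condition is equivalent to $F(\tau)=0$. For distinct positive eigenvalues $\lambda$, the functions $(x-\lambda)^{-1}$ are orthogonal in $L^2(\mu)$.
\end{lem}

\begin{proof}
By \cite[\S2.2]{BG}, an eigenfunction is a non-zero $u\in\Eis^1$ with $\theta u=0$ and $(-\Delta-\lambda)u=c\theta$ for some $c$. Since $-\Delta$ has no positive eigenvalue on $\Eis^0$, we may take $c=1$. The spectral coefficients of $u$ are then those of $\theta$ divided by $x-\lambda$. As $\theta\in\Eis^{-1}$, they define an element of $\Eis^1$ exactly when $(x-\lambda)^{-1}\in L^2(\mu)$, and then $\theta u=m_\theta(\lambda)$. The second assertion holds because $\theta E_s$ is holomorphic on the critical line. The third follows by partial fractions.
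\end{proof}

Thus a critical ordinate $\gamma$ gives an eigenvalue exactly when $m_\theta(\frac14+\gamma^2)=0$. This is one real quadratic equation in the $\nu_d$.

\subsection{Spacing, uniformly in the discriminants}

We need the bound of \cite[\S7.4]{BG} with its dependence on $D$. The proof below replaces their eigenfunction expansions by a contour integral.

\begin{prop}\label{spacing}
Let $\theta\in\HH(D)$, and let $\lambda=\frac14+\tau^2$ and $\lambda'=\frac14+\tau'^2$ be eigenvalues of $\Stil_\theta$, with $10\le\tau<\tau'\le T$. Then
\[
\tau'-\tau\ \ge\ \frac{2\pi}{\log D+(2+o(1))\log T},
\]
where $o(1)$ depends only on $T$.
\end{prop}

\begin{proof}
For $\sqrt D\le a\le2\sqrt D$ put $\Theta(s)=a^{1-2s}c_s\,(s-1)^2/s^2$, and write $\Theta(\frac12+it)=e^{-i\varphi(t)}$. Stirling's formula and the bound $(\zeta'/\zeta)(1+it)\ll\log t/\log\log t$ of \cite[(5.17.4)]{T} give
\[
\varphi'(t)=2\log a+2\log t+O(\log t/\log\log t)\qquad(t\ge10).
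\]
Choose $a$ so that $\Theta(\frac12+it)=1$ at $t=(\tau+\tau')/2$. It suffices to show that $(\tau'-\tau)\max_{[\tau,\tau']}|\varphi'|\ge2\pi$. Suppose not. Then $\Theta(\frac12+it)\ne-1$ for $\tau\le|t|\le\tau'$.

Let $H(t)=F(t)/\big((t^2-\tau^2)(t^2-\tau'^2)\big)$. The orthogonality in Lemma \ref{criterion} gives $\int_\R H\le0$. For $n\ge1$, the function $H\Theta^n$ is the restriction to the critical line of
\[
\Big(\frac{s-1}s\,\theta E_s\Big)^2\frac{a^{1-2s}\,\Theta(s)^{n-1}}{(\lambda_s-\lambda)(\lambda_s-\lambda')}.
\]
This is holomorphic in $\sigma\ge\frac12$. It is $O_\theta(|s|^{-2})$ there, by \eqref{inner}, the convexity bound, and $y_d\le a$. So $\int_\R H\Theta^n=0$ for $n\ge1$, and by conjugation for $n\le-1$. Uniform approximation by trigonometric polynomials now gives $\int_\R H\cdot\omega(\Theta)\le0$ for every continuous $\omega\ge0$ on the unit circle.

Take $\omega$ supported close to $-1$, with $\omega(-1)>0$. Then $H\cdot\omega(\Theta)\ge0$. This function is not identically zero, since $\varphi(t)\to\infty$ and the zeros of $H$ are isolated. This is a contradiction.
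\end{proof}

\section{Averages of Heegner distributions}

For $b$ holomorphic on the strip $-1\le\sigma\le2$, let $\|b\|$ be the supremum of $(1+|t|)^4|b(s)|$ on the strip. Let $\mathcal B$ be the real vector space of such functions with $\|b\|<\infty$, $b(1)=0$, and $b(\bar s)=\overline{b(s)}$.

\begin{prop}\label{average}
For each $Y\ge2$ there is a linear map $b\to\theta$, from $\mathcal B$ to the real span of the $\theta_d$ with $|d|\le4Y^6$, with the following property. If $w$ is a zero of $\zeta$ on the critical line, or if $w=\frac32$, then
\[
m_\theta(\lambda_w)=\frac1{2\pi}\int_\R\frac{|\zeta(s)b(s)|^2}{\lambda_s-\lambda_w}\,dt+O\big(\|b\|^2\,Y^{-1/300}\big)
\qquad(s=\tfrac12+it),
\]
with an absolute implied constant.
\end{prop}

The proof occupies this section. By homogeneity, we take $\|b\|=1$ in the estimates.

\subsection{Choice of coefficients}

The Euler product
\[
\mathcal A(s)=\frac4{\pi^2}(1-2^{-2s})\prod_{p>2}\Big(1-\frac1{(p+1)p^{2s}}\Big)
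\]
is holomorphic, and bounded away from $0$ and $\infty$, in $\sigma\ge\frac14$. Define the real function
\begin{equation}\label{weight}
W(y)=\frac1{2\pi i}\int_{(c)}\frac{b(v)}{\mathcal A(v)}\,Y^{v-\frac12}y^{-v}\,dv\ \ll\ Y^{c-\frac12}y^{-c}
\qquad(\tfrac14\le c\le2).
\end{equation}
We use only $d=-8\ell$ with $\ell$ odd, positive and squarefree, so that $y_d^2=2\ell$. Put $\nu_d=W(y_d)y_d^{-2}$, and let $\theta$ be the sum of the $\nu_d\theta_d$ with $y_d\le Y^3$. Let $g$ be as in \eqref{period}, and let $g_0$ be the same sum without the restriction $y_d\le Y^3$.

In the strip $-\frac13\le\sigma\le\frac43$, convexity gives $y_d^sL(s,\chi_d)\ll y_d^{4/3}(1+|t|)$. By \eqref{weight} with $c=2$, the series $g_0$ converges there, and
\begin{equation}\label{tail}
g_0(s)-g(s)\ll Y^{-1/2}(1+|t|).
\end{equation}

\subsection{Computing $\theta E_s$}

First take $\sigma=\frac43$. Insert \eqref{weight} with $c=2$, and the Dirichlet series of $L(s,\chi_d)$. Summing over $\ell$ gives
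\[
g_0(s)=\sum_{n\text{ odd}}\Big(\frac{-8}n\Big)\frac1{n^s}\cdot\frac1{2\pi i}\int_{(2)}\frac{b(v)}{\mathcal A(v)}\,Y^{v-\frac12}\,
\frac{2^{-z}L(z,\psi_n)}{L(2z,\psi_n^2)}\,dv,\qquad z=1+\frac{v-s}2,
\]
where $\psi_n$ is the character modulo $2n$ induced by $(\frac\cdot n)$. Move the contour to $\Re(v)=\frac25$. There $\Re(z)=\frac8{15}$ and $L(z,\psi_n)\ll(n|z|)^{1/4}$, so the new integrals contribute $O(Y^{-1/10}(1+|t|)^{1/4})$ in total.

There is a pole at $v=s$ when $n$ is a square. The residue in $v$ of the last quotient is then $\frac4{\pi^2}\prod_{p|n}\frac p{p+1}$. The sum of these numbers against $n^{-s}$, over odd squares $n$, is $\zeta(2s)\mathcal A(s)$. Hence
\[
g_0(s)=\zeta(2s)\,b(s)\,Y^{s-\frac12}+O\big(Y^{-1/10}(1+|t|)^{1/4}\big)\qquad(\sigma=\tfrac43).
\]

Put $P(s)=G(s)\zeta(2s)b(s)Y^{s-\frac12}$ and $g_1(s)=(P(s)+P(1-s))/G(s)$. The poles at $s=\frac12$ cancel, so $g_0-g_1$ is holomorphic and of polynomial growth in $-\frac13\le\sigma\le\frac43$. On the right edge $P(1-s)/G(s)\ll Y^{-5/6}$, so that $g_0-g_1\ll Y^{-1/10}(1+|t|)^{1/4}$. Since $G\cdot(g_0-g_1)$ is invariant under $s\to1-s$, the same bound holds on the left edge with an extra factor $(1+|t|)^{5/6}$. By Phragm\'en-Lindel\"of and \eqref{tail},
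\begin{equation}\label{approx}
g(s)=g_1(s)+O\big(Y^{-1/10}(1+|t|)^2\big)\qquad(-\tfrac13\le\sigma\le\tfrac43).
\end{equation}
Since $b(1)=0$, this gives $\theta(1)\ll Y^{-1/10}$. So the atom of $\mu$ contributes an admissible error to $m_\theta(\lambda_w)$.

\subsection{Computing $m_\theta(\lambda_w)$}

Now let $\sigma=\frac12$, and put $U=g(s)/\zeta(2s)$ and $U_1=g_1(s)/\zeta(2s)$. Then $|U_1|\le2|b(s)|$. For large $t$ we supplement \eqref{approx} by Heath-Brown's estimate \cite[Theorem 2]{HB2},
\[
\sum_{|d|\le Q}|L(\tfrac12+it,\chi_d)|^4\ll\big(Q(1+|t|)\big)^{1+\ve}.
\]
By \eqref{weight} with $c=\frac12$ we have $\nu_dy_d^{1/2}\ll1/|d|$. Also $1/\zeta(2s)\ll\log(2+|t|)$. H\"older's inequality on dyadic ranges thus gives $U\ll Y^\ve(1+|t|)^{1/4+\ve}$. With \eqref{approx},
\[
|U|^2-|U_1|^2\ll Y^\ve\min\Big((1+|t|)^{\frac12+\ve},\ Y^{-\frac1{10}}(1+|t|)^{\frac52}\Big)\ll Y^{-\frac1{300}}(1+|t|)^{\frac35},
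\]
by taking the geometric mean with weights $\frac{24}{25},\frac1{25}$. By Weyl's bound for $\zeta$ and $\zeta'$, and the mean value theorem near $s=w,1-w$,
\[
\int_\R\frac{|\zeta(s)|^2(1+|t|)^{3/5}}{|\lambda_s-\lambda_w|}\,dt\ll1
\]
uniformly in $w$. So we may replace $F=|\zeta U|^2$ by $|\zeta U_1|^2$.

Put $\Phi=\zeta b$. The functional equation of \eqref{period} shows that
\[
\zeta(s)U_1=\Phi(s)Y^{s-\frac12}+c_s\Phi(1-s)Y^{\frac12-s},
\]
and therefore
\[
|\zeta(s)U_1|^2=2|\Phi(s)|^2+2\Re\big(c_s\Phi(1-s)^2Y^{1-2s}\big).
\]
Integrate against $dt/(4\pi(\lambda_s-\lambda_w))$ over $\R$. The first summand gives the main term. For the second, $c_s\Phi(1-s)^2/(\lambda_s-\lambda_w)$ is holomorphic in $\frac12\le\sigma\le\frac34$, because $\Phi$ vanishes at the critical zeros. Moving to $\sigma=\frac34$ and using \eqref{inner} bounds its contribution by $O(Y^{-1/2})$. This proves Proposition \ref{average}. \qed

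\section{Designing the discrete spectrum}

Let $T\ge15$ and $0<\delta\le1$. Let $Z$ be a set of critical ordinates in $(0,T]$ which is \emph{$\delta$-separated}, meaning that distinct elements differ by at least $\delta$. The constants $C_1,C_2,\ldots$ are absolute and sufficiently large.

\subsection{Localized multiples of $\zeta(s)$}

\begin{lem}\label{bump}
Let $K\ge C_1(\log T+1/\delta)$. There is a set $\mathcal X\subset[12,T+1]$, of measure $\ll(N(T+3)-|Z|)/K$, and of measure $\ll(\log T)/K$ in every unit interval, with the following property. For each $p\in[1,T+1]\setminus\mathcal X$ at distance at least $\delta/4$ from $Z$, there is $b_p$ holomorphic on $-1\le\sigma\le2$, with $b_p(1)=0$ and $\|b_p\|\le e^{C_2K}$, such that $f_p(t)=(\zeta b_p)(\frac12+it)$ satisfies
\begin{equation}\label{local}
\int_\R|f_p|^2=1,\qquad |f_p(t)|+K^{-1}|f_p'(t)|\ll\frac{K^{1/2}}{(1+K|t-p|)^6}\quad(t\in\R).
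\end{equation}
\end{lem}

\begin{proof}
Write the non-trivial zeros as $\rho=\frac12+i\gamma_\rho$, with $\gamma_\rho$ complex. For an integer $1\le q\le T+1$, list with multiplicity the $\gamma_\rho$ with real part in $[q-1,q+2]$, and delete one copy of each element of $Z$. Let $n_q$ be the length of the remaining list. Then
\[
n_q\ll\log T,\qquad \sum_qn_q\le4\big(N(T+3)-|Z|\big),\qquad n_q=0\ \text{ for }q\le11.
\]

Consider the Paley-Wiener space of entire functions of exponential type at most $K$ which are square-integrable on $\R$. Its reproducing kernel equals $K/\pi$ on the real diagonal. Let $V$ be the subspace of functions vanishing on the list, with multiplicity. The orthogonal complement of $V$ has an orthonormal basis $\{e_i\}$ with at most $n_q$ elements, and the reproducing kernel of $V$ satisfies
\[
k_V(t,t)=K/\pi-\sum_i|e_i(t)|^2\qquad(t\in\R).
\]
The sum has integral at most $n_q$. Thus $k_V(t,t)\ge K/2\pi$ outside a set of measure at most $2\pi n_q/K$. Let $\mathcal X$ be the union over $q$ of the parts of these sets in $[q,q+1)\cap[1,T+1]$. It has the stated size.

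Take $p\in[q,q+1)$ as in the statement. We construct three entire functions equal to $1$ at $p$.

First, $h_1=k_V(\cdot,p)/k_V(p,p)$ vanishes on the list, and $\int_\R|h_1|^2\le2\pi/K$. Hence $|h_1|\le\sqrt2$ on $\R$.

Second, let $\omega(t)=(\sin(Kt/2)/(Kt/2))^2$. The matrix $\omega(r-r')$, indexed by $Z\cup\{p\}$, has diagonal entries $1$. Its off-diagonal row sums are $O((K\delta)^{-2})$, so at most $\frac12$. Thus some combination $h_2(t)=\sum_r\beta_r\omega(t-r)$, with $|\beta_r|\le2$, vanishes on $Z$ and equals $1$ at $p$. It has type at most $K$, and is $O(1)$ on $\R$.

Third, let
\[
h_3(t)=\prod_{\Re\gamma_\rho\notin[q-1,q+2]}\Big(1-\frac{t-p}{\gamma_\rho-p}\Big)\exp\Big(\frac{t-p}{\gamma_\rho-p}\Big).
\]
We have $|(1-z)e^z|\le e^{|z|^2/2}$, and $\sum|\gamma_\rho-p|^{-2}\ll\log T$ over these zeros. So $|h_3(t)|\le e^{K|t-p|^2/2}$.

The product $f(t)=h_1(t)h_2(t)h_3(t)\,\omega(t-p)^3e^{-K(t-p)^2}$ vanishes at every $\gamma_\rho$, with multiplicity. For $t=p+u+iv$,
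\begin{equation}\label{growth}
f(t)\ll(1+K|t-p|)^{-6}\exp\big(-\tfrac12Ku^2+5K|v|+\tfrac32Kv^2\big).
\end{equation}
Cauchy's estimate on discs of radius $1/K$ bounds $f'$ on $\R$. Since $f(p)=1$, it follows that $\int_\R|f|^2\asymp1/K$. The normalization $f_p$ of $f$ therefore satisfies \eqref{local}.

The quotient $b_p(s)=f_p(-i(s-\frac12))/\zeta(s)$ is holomorphic on the strip, and vanishes at $1$. On the edges of the strip $1/\zeta(s)$ is bounded. By \cite[Theorem 9.7]{T}, each unit interval of large heights contains a $t$ for which $1/\zeta(s)\ll|t|^{O(1)}$ across the strip. Apply the maximum principle on the rectangles between these heights. With \eqref{growth} and $\log p\le K$, this gives $\|b_p\|\le e^{C_2K}$.
\end{proof}

\subsection{Solving the quadratic system}

Suppose that $0<\eta\le1$ and that
\[
1\le t_0<\gamma_1<t_1<\cdots<\gamma_n<t_n,
\]
with consecutive differences, from $t_0$ on, at least $\eta$. Let $p$ run over the points $\pm t_0,\ldots,\pm t_n$. Suppose given functions $f_p$ which satisfy \eqref{local}, vanish at all $\gamma_j$, and have $f_{-p}(t)=\overline{f_p(-t)}$. For a real vector $a$ with $a_{-p}=a_p$, put $f^a=\sum_pa_pf_p$.

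\begin{lem}\label{solve}
Let $K\eta\ge C_3$. Let $e_1(a),\ldots,e_n(a)$ be continuous real functions on the set $\sum a_p^2\le4$, bounded in absolute value by $\eta/(40t_n^2)$. Then for some $a$ in this set,
\[
\int_\R\frac{|f^a(t)|^2}{t-\gamma_j}\,dt+e_j(a)=0\quad(1\le j\le n),
\qquad\int_\R\frac{|f^a(t)|^2}{1+t^2}\,dt\gg t_n^{-2}.
\]
\end{lem}

\begin{proof}
We compare with point masses, for which the problem is solved by classical interlacing. For $|z_j-\gamma_j|\le\eta/2$, define $x_p$ by
\[
M(\tau)=-\tau\,\frac{\prod_{j=1}^n(\tau^2-z_j^2)}{\prod_{k=0}^n(\tau^2-t_k^2)}=\sum_p\frac{x_p}{p-\tau}.
\]
The zeros and poles interlace, so $x_p=x_{-p}>0$, and $\sum x_p=1$. Suppose that $z,z'$ are the zeros adjacent to the pole $p$. Then $\sum_rx_r/\big((r-z)(r-z')\big)=0$, and only the term $r=p$ is negative. Zeros and poles are at least $\eta/2$ apart, so
\begin{equation}\label{ratio}
x_r\le x_p\,(1+2|r-p|/\eta)^2\le x_p\,(1+K|r-p|)^2.
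\end{equation}
For $p=\pm t_n$, the same bound follows from $M(\pm z_n)=0$.

Take $a_p=u_p\sqrt{x_p}$, with $u_p=u_{-p}\in[\frac12,2]$. The unknowns $z_j,u_p$ range over a box of dimension $2n+1$. Write $\langle t\rangle_p=1+K|t-p|$, and note that $1+K|r-p|\le\langle t\rangle_p\langle t\rangle_r$. By \eqref{local} and \eqref{ratio}, for each $p$,
\[
f^a(t)\ll\sqrt{Kx_p}\,\langle t\rangle_p\sum_r\langle t\rangle_r^{-5}\ll\sqrt{Kx_p}\,\langle t\rangle_p .
\]
Split $|f^a|^2=\sum_p\phi_p$, where $\phi_p=\Re(a_pf_p\overline{f^a})$. Since $f_p(\gamma_j)=0$,
\begin{equation}\label{piece}
\phi_p(t)\ll Kx_p\,\langle t\rangle_p^{-5}\min(1,K|t-\gamma_j|).
\end{equation}
Put $X_p=\int_\R\phi_p$, so that $X_{-p}=X_p$. From \eqref{ratio} and $\int|f_pf_r|\ll(K|p-r|)^{-6}$,
\[
X_p=x_p\big(u_p^2+O((K\eta)^{-5})\big).
\]
Thus $X_p-x_p$ is negative on the face $u_p=\frac12$, and positive on the face $u_p=2$.

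Next put
\begin{align*}
H_j&=\int_\R\frac{|f^a(t)|^2}{t-\gamma_j}\,dt+e_j(a)-\sum_p\frac{X_p-x_p}{p-\gamma_j}\\
&=M(\gamma_j)+e_j(a)+\sum_p\int_\R\frac{\phi_p(t)\,(p-t)}{(t-\gamma_j)(p-\gamma_j)}\,dt,
\end{align*}
and $R_j=\sum_px_p/(p-\gamma_j)^2$. By \eqref{piece} and $K|p-\gamma_j|\le\langle t\rangle_p(1+K|t-\gamma_j|)$, the last sum is
\[
\ll\sum_p\frac{x_p}{(p-\gamma_j)^2}\int_\R\langle t\rangle_p^{-3}\,dt\ll\frac{R_j}K.
\]
So its absolute value is at most $\eta R_j/10$. The same is true of $e_j(a)$, since $R_j\ge1/(4t_n^2)$. On the other hand, $M(z_j)=0$ gives
\[
M(\gamma_j)=(\gamma_j-z_j)\sum_p\frac{x_p}{(p-\gamma_j)(p-z_j)},
\]
and the sum here is at least $\frac23R_j$. Therefore $H_j$ has opposite signs on the faces $z_j=\gamma_j\pm\eta/2$.

By the Poincar\'e-Miranda theorem \cite{Mi}, a continuous map from a box in $\R^k$ to $\R^k$ has a zero if each component has opposite signs on the corresponding pair of faces. So all the $X_p-x_p$ and $H_j$ vanish at some point, which solves the equations. At that point $\int|f^a|^2=\sum x_p=1$, and \eqref{piece} gives $\int(1+t^2)|f^a|^2\ll t_n^2$. The last assertion follows by Cauchy-Schwarz.
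\end{proof}

\subsection{Prescribed eigenvalues}

\begin{thm}\label{design}
There is an absolute constant $C$ with the following property. Let $T\ge15$ and $0<\delta\le1$, let $Z\subset(0,T]$ be a $\delta$-separated set of critical ordinates, and suppose that
\[
\log D\ge C(\log T+1/\delta).
\]
Then there is $\theta\in\HH(D)$ such that $\frac14+\gamma^2$ is an eigenvalue of $\Stil_\theta$ for all $\gamma\in Z$, with at most
\[
\frac{C}{\delta\log D}\,\big(N(T+3)-|Z|\big)
\]
exceptions. If moreover $\log D\ge C\delta^{-1}\log T$, there is such a $\theta$ with no exceptions.
\end{thm}

\begin{proof}
Define $Y$ and $K$ by $D=4Y^6$ and $Y=e^{C_4K}$. We choose $C_4$ large in terms of $C_2$, and then $C$ large. Then $K\asymp\log D$, and Lemmas \ref{bump} and \ref{solve} apply with $\eta=\delta/4$.

The intervals $[\gamma+\delta/4,\gamma+3\delta/4]$, for $\gamma\in Z$, are disjoint. Discard $\gamma$ if its interval is contained in $\mathcal X$. The two bounds on the measure of $\mathcal X$ give the two assertions about the number of exceptions. Let $\gamma_1<\cdots<\gamma_n$ be the remaining ordinates; we may assume $n\ge1$. Choose $t_j\notin\mathcal X$ in the interval of $\gamma_j$, and let $t_0=5$.

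Take $b_p$ from Lemma \ref{bump} for $p=t_0,\ldots,t_n$, and put $b_{-p}(s)=\overline{b_p(\bar s)}$. For $\sum a_p^2\le4$, the function $b=\sum a_pb_p$ lies in $\mathcal B$, and $\|b\|\ll TKe^{C_2K}$. Let $\theta$ be its image under Proposition \ref{average}, and define
\[
e_j(a)=2\pi\gamma_j\,m_\theta(\tfrac14+\gamma_j^2)-\int_\R\frac{|f^a(t)|^2}{t-\gamma_j}\,dt.
\]
This is a real quadratic form in $a$. Since $|f^a|^2$ is even, the integral equals $\gamma_j\int_\R|f^a|^2/(t^2-\gamma_j^2)\,dt$. So Proposition \ref{average} gives
\[
e_j(a)\ll T^3K^2e^{2C_2K}\,Y^{-1/300}.
\]
For $C_4$ large, this implies $|e_j(a)|\le\eta/(40t_n^2)$. Lemma \ref{solve} then provides $a$ such that $m_\theta(\frac14+\gamma_j^2)=0$ for all $j$.

The last assertion of that lemma, with the case $w=\frac32$ of Proposition \ref{average}, gives $m_\theta(-\frac34)\gg T^{-2}$. Thus $\theta\ne0$. By Lemma \ref{criterion}, each $\frac14+\gamma_j^2$ is an eigenvalue.
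\end{proof}

\begin{cor}\label{positive}
For every finite set of critical ordinates $\gamma$, there is a finite real combination $\theta$ of Heegner distributions such that all the $\frac14+\gamma^2$ are eigenvalues of $\Stil_\theta$. Further, there is an absolute constant $A$ such that $p(T,T^{A})\gg1$ for large $T$.
\end{cor}

\begin{proof}
For the first assertion, take $D$ large in the theorem. For the second, Selberg showed that, for a suitable $h\asymp1/\log T$, the set of $t\in(0,T)$ such that $(t,t+h)$ contains a critical ordinate has measure $\gg T$; see \cite[\S10.22]{T}. Hence there is a $(1/\log T)$-separated set $Z$ with $|Z|\gg N(T)$. With $D=T^A$ there are at most $CN(T+3)/A$ exceptions, and for $A$ large this is less than $|Z|/2$.
\end{proof}

\subsection{The optimal proportion under pair correlation}

Assume the Riemann Hypothesis, and list the ordinates in $(0,T]$ with multiplicity. Let $\Pi(u)$ be the number of unordered pairs of entries differing by less than $2\pi u/\log T$. The pair correlation conjecture asserts that, for each fixed $u>0$,
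\[
\Pi(u)\sim N(T)\int_0^u\Big(1-\Big(\frac{\sin\pi v}{\pi v}\Big)^2\Big)dv.
\]
The integral is $\asymp u^3$ for $u\le1$.

\begin{thm}\label{optimal}
Assume the Riemann Hypothesis and pair correlation. There are absolute constants $c_1,c_2>0$ such that, for every $A>0$ and all $T\ge T_0(A)$,
\[
\frac{c_1}{(A+2)^3}\ \le\ 1-p(T,T^A)\ \le\ \frac{c_2}{(A+2)^3}.
\]
\end{thm}

\begin{proof}
For the right-hand inequality we may assume $A\ge2C$. Take $\delta=2C/(A\log T)$. Form $Z$ by deleting the later member of every pair of entries differing by less than $\delta$. Then
\[
N(T)-|Z|\le\Pi\big(C/(\pi A)\big)\ll A^{-3}N(T).
\]
Theorem \ref{design} applies, and loses at most $\frac12(N(T)-|Z|)+O(\log T)$ further zeros.

For the left-hand inequality, take $\theta\in\HH(T^A)$ and $u=1/(A+3)$. Mark one copy of each ordinate which gives an eigenvalue, and let $v$ be the number of unmarked entries. By Proposition \ref{spacing}, no pair counted by $\Pi(u)$ has both members marked, and at most $2v$ pairs have one member marked.

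Fix an integer $k\ge1$. Divide $(0,T]$ into half-open intervals of length $2\pi u/(k\log T)$, and let $v_i$ be the number of unmarked entries in the $i$-th. The number of pairs with neither member marked is at most
\[
\sum_i\sum_{0\le h\le k}v_iv_{i+h}\le(k+1)\sum_iv_i^2\le(k+1)\big(v+2\Pi(u/k)\big).
\]
Thus $(k+3)v\ge\Pi(u)-2(k+1)\Pi(u/k)$. For a large absolute constant $k$, the right side is $\gg u^3N(T)$.
\end{proof}

\section{Combinations of small discriminants}

We now show that no choice of coefficients gives a positive proportion when $D\le T^{1/3-\ve}$. Let $T$ be large, and put
\[
\LL=\log T,\qquad\|\nu\|^2=\sum_d\nu_d^2\,y_d.
\]
The point is that, whatever the $\nu_d$, the usual size of $F$ is much smaller than its mean.

\subsection{Two mean values}

Both lemmas here are unconditional. They rest on the irrationality of $y_d/y_{d'}$ for $d\ne d'$. Write $\zeta(s)L(s,\chi_d)/\zeta(2s)=\sum r_d(n)n^{-s}$. The coefficients are multiplicative, non-negative, and bounded by the divisor function, and $r_d(p)=1+\chi_d(p)$.

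\begin{lem}\label{lower}
For $D\le T^{1/3}$ and $X=T^{1/4}$,
\[
\int_\R F(t)\,e^{-t^2/T^2}dt\gg TQ,\qquad\text{where}\quad Q=\sum_d\nu_d^2\,y_d\sum_{n\le X}\frac{r_d(n)^2}n.
\]
\end{lem}

\begin{proof}
For $\sigma>1$ we have $\theta E_s=\sum_{d,n}\nu_dr_d(n)(y_d/n)^s$. Let $\Psi(s)$ be the part with $n\le X$. Integrate $\theta E_s\,\Psi(1-s)\,e^{(s-\frac12)^2/T^2}$ with respect to $t$ on the critical line, and move to $\sigma=2$. By Cauchy-Schwarz, the pole at $1$ contributes
\[
\ll|\theta(1)\Psi(0)|\ll\|\nu\|D^{3/4}\LL\cdot\|\nu\|D^{1/4}X\LL=o(T\|\nu\|^2).
\]
On $\sigma=2$ integrate termwise. With $y=y_d/n$ and $y'=y_{d'}/n'$, the integral of $y^sy'^{1-s}e^{(s-\frac12)^2/T^2}$ is
\[
T\sqrt{\pi yy'}\,\exp\big(-\tfrac14T^2\log^2(y/y')\big).
\]
If $(d,n)\ne(d',n')$, then $(y/y')^2=|d|n'^2/(|d'|n^2)$ is a ratio of distinct integers, with numerator at most $DX^2\le T^{5/6}$. So $|\log(y/y')|\gg T^{-5/6}$, and these terms are negligible. Since $Q\ge\|\nu\|^2$, the integral is $(\sqrt\pi+o(1))TQ$. The same computation gives the same asymptotic for $\int|\Psi(\frac12+it)|^2e^{-t^2/T^2}dt$. Now apply Cauchy-Schwarz.
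\end{proof}

\begin{lem}\label{upper}
For $D\le T^{1/3-\ve}$ and $|\sigma-\frac12|\le10/\LL$,
\[
\int_{T/3}^{4T}|g(\sigma+it)|^2\,dt\ll T\LL\,\|\nu\|^2.
\]
\end{lem}

\begin{proof}
The approximate functional equation \cite[\S5.2]{IK} gives $g(s)=I(s)+I(1-s)G(1-s)/G(s)$, where, with $x=n/y_d$,
\[
I(s)=\sum_{d,n}\nu_d\chi_d(n)\,x^{-s}V_s(x),\qquad
V_s(x)=\frac1{2\pi i}\int_{(2)}\frac{G(s+u)}{G(s)}\,x^{-u}e^{u^2}\frac{du}u.
\]
In our range $|G(1-s)/G(s)|\asymp1$, and Stirling's formula gives $T^j\partial_t^jV_s(x)\ll_{j,k}(1+x/\sqrt T)^{-k}$ for all $j,k\ge0$.

Put $\eta=\ve/2$. Integrate $|I|^2$ against a smooth majorant of the interval. By this decay and integration by parts, only pairs $x=n/y_d$, $x'=n'/y_{d'}$ with
\[
x\le T^{\frac12+\eta},\qquad|x'-x|\le T^{-1+\eta}x
\]
are not negligible. Each of them contributes $O(T|\nu_d\nu_{d'}|/x)$. For $d=d'$ these conditions force $n=n'$, and the total is $O(T\LL\|\nu\|^2)$.

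For $d\ne d'$ and $R\le T^{\frac12+\eta}$, count the non-zero points of the lattice $y_d^{-1}\mathbb Z\times y_{d'}^{-1}\mathbb Z$ in the triangle $0\le x\le R$, $|x'-x|\le T^{-1+\eta}x$. If they are not all on a line through the origin, then Pick's formula bounds their number by $O(y_dy_{d'}R^2T^{-1+\eta})$. Otherwise they are integer multiples of one of them, say $(x_0,x_0')$. Since $x_0\ne x_0'$,
\[
\frac4{|dd'|}\le|x_0^2-x_0'^2|\ll x_0^2\,T^{-1+\eta},
\]
and their number is at most $R/x_0$. In both cases the count is $\ll Ry_dy_{d'}T^{-\frac12+2\eta}$. Summing over dyadic $R$, the terms with $d\ne d'$ contribute
\[
\ll T^{\frac12+3\eta}\Big(\sum_d|\nu_d|y_d\Big)^2\ll T^{\frac12+3\eta}D^{\frac32}\|\nu\|^2\le T\|\nu\|^2.\qedhere
\]
\end{proof}

\subsection{Counting eigenvalues}

\begin{thm}\label{small}
Suppose that there is $\sigma_0<1$ such that neither $\zeta(s)$ nor any $L(s,\chi_d)$ vanishes in $\sigma>\sigma_0$. Then, uniformly for $\theta\in\HH(T^{1/3-\ve})$, the operator $\Stil_\theta$ has
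\[
O\big(T(\log T)^{29/30}\big)
\]
eigenvalues $\frac14+\tau^2$ with $T\le\tau\le2T$. Consequently $p(T,T^A)\ll_A(\log T)^{-1/30}$ for $0<A<\frac13$. The constants may depend on $\sigma_0$.
\end{thm}

\begin{proof}
We use two standard consequences of the hypothesis, due in substance to Littlewood. For a suitable $\kappa=\kappa(\sigma_0)\ge1$, the sums $\sum_{\LL^\kappa<p\le x}\chi_d(p)/p$ are bounded, uniformly in $x$ and $|d|\le T$. Also, $1/\zeta(2s)\ll\log\LL$ for $\sigma\ge\frac12-10/\LL$ and $t\asymp T$.

Expand the product of $1+r_d(p)^2/p$ over $\LL^\kappa<p\le X^{1/10}$ as a sum over $n$. With these weights the mean of $\log n$ is at most $\frac25\log X+O(1)$, so the terms $n\le X$ make up at least half of the sum. Since $r_d(p)^2=2+2\chi_d(p)$ for $p\nmid d$, we obtain $Q\gg\|\nu\|^2(\LL/\log\LL)^2$. Put
\[
B=T^3\int\frac{d\mu(x)}{x^2+T^4}.
\]
By this definition and Lemma \ref{lower},
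\begin{equation}\label{mean}
\int_{T/2}^{3T}F(t)\,dt\ll TB,\qquad B\gg\|\nu\|^2(\LL/\log\LL)^2.
\end{equation}

Divide $[T/2,3T]$ into intervals $J$ of length between $1/(2\LL)$ and $1/\LL$. Let $J^*$ be the set of $s$ within $3/\LL$ of $\frac12+iJ$. We have $\int_0^{4T}|\zeta(\frac12+it)|\,dt\ll T\LL^{1/4}$ (Ramachandra; see \cite{HB1}). By convexity of mean values and the functional equation, this persists for $|\sigma-\frac12|\le10/\LL$. Subharmonicity and Lemma \ref{upper} then give
\[
\sum_J\sup_{J^*}|\zeta|\ll T\LL^{5/4},\qquad\sum_J\sup_{J^*}|g|^2\ll T\LL^2\|\nu\|^2.
\]
Call $J$ \emph{good} if $|\zeta|\le\LL^{7/20}$ and $|g|^2\le\LL^{11/10}\|\nu\|^2$ on $J^*$. All but $O(T\LL^{9/10})$ intervals are good. For good $J$, by \eqref{mean},
\begin{equation}\label{usual}
|\theta E_s|^2\ll\LL^{-1/10}B\qquad(s\in J^*).
\end{equation}

By Proposition \ref{spacing}, the parameters $\tau\in[T,2T]$ are $\gg1/\LL$ apart. Discard those within $r=\LL^{-14/15}$ of an interval which is not good. There are $O(T\LL^{29/30})$ of them. Let $\tau_1,\ldots,\tau_n$ be the others, with eigenvalues $\Lambda_j=\frac14+\tau_j^2$, and put
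\[
I_j=T^2\int\frac{d\mu(x)}{(x-\Lambda_j)^2}\ \ll\ \frac BT+\int_{T/2}^{3T}\frac{F(t)}{(t-\tau_j)^2}\,dt.
\]
Since $\theta E_s$ vanishes at $\frac12+i\tau_j$, the bound \eqref{usual} and Schwarz's lemma show that the range $|t-\tau_j|\le r$ contributes $O(\LL^{9/10}B)$. In the remaining range we sum over $j$ first, using $\sum_{|t-\tau_j|>r}(t-\tau_j)^{-2}\ll\LL/r$ and \eqref{mean}. Thus
\[
\sum_jI_j\ll B\big(n\LL^{9/10}+T\LL^{29/15}\big).
\]

Now let $z=iT^2$, and apply Bessel's inequality in $L^2(\mu)$ to $(x-z)^{-1}$ and the orthogonal functions $(x-\Lambda_j)^{-1}$. The squared norm of $(x-z)^{-1}$ is $B/T^3$. The inner products are $m_\theta(z)/(z-\Lambda_j)$, and have modulus $\gg B/T^3$, because $\Im m_\theta(z)=B/T$. Hence $\sum_j1/I_j\ll T/B$. By Cauchy-Schwarz,
\[
n^2\le\sum_jI_j\cdot\sum_jI_j^{-1}\ll nT\LL^{9/10}+T^2\LL^{29/15},
\]
so $n\ll T\LL^{29/30}$. For the last assertion, sum over dyadic ranges down to height $T/\LL$. Below that height there are only $O(T)$ zeros.
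\end{proof}

\section{A single large discriminant}

For one large discriminant, equidistribution of Heegner points makes the atom of $\mu$ outweigh its continuous part. The comparison is like that used by Young \cite{Y} for Heegner points in shrinking sets.

\begin{thm}\label{single}
Given $\ve>0$, for all sufficiently large $|d|$ the operator $\Stil_{\theta_d}$ has no eigenvalue $\lambda\le|d|^{1/5-\ve}$. Under the Lindel\"of Hypothesis for $\zeta(s)$ and the $L(s,\chi_d)$, it has no eigenvalue $\lambda\le|d|^{1-\ve}$.
\end{thm}

\begin{proof}
The operator is non-negative. An eigenfunction with eigenvalue $0$ would be constant, which is impossible since $\theta_d(1)=h(d)\ne0$. So let $\lambda>0$ be an eigenvalue.

Petrow and Young \cite{PY} proved that $L(\frac12+it,\chi)\ll(q(1+|t|))^{1/6+\ve}$ for every primitive $\chi$ modulo $q$. By convexity and the functional equation, this persists within $1/\log(q(2+|t|))$ of the critical line. With Weyl's bound for $\zeta(s)$, the classical bound for $1/\zeta(2s)$, and Cauchy's estimate,
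\[
F(t),\ F'(t),\ F''(t)\ \ll\ |d|^{5/6+\ve}(1+|t|)^{2/3+\ve}.
\]
If $\lambda=\frac14+\tau^2$ with $\tau>0$, then $F(\pm\tau)=0$ by Lemma \ref{criterion}. If $\lambda\le\frac14$, then $\frac14+t^2-\lambda\ge t^2$, and $F$ vanishes to second order at $0$ because $\zeta(2s)$ has a pole. Near these zeros we use the bounds for $F'$ and $F''$, and elsewhere the bound for $F$. In either case $m_\theta(\lambda)=0$ gives
\[
\frac{3h(d)^2}{\pi\lambda}\le\frac1{2\pi}\int_0^\infty\frac{F(t)\,dt}{|\frac14+t^2-\lambda|}\ll|d|^{5/6+\ve}(1+\lambda)^{-1/6+\ve}.
\]
By Siegel's ineffective bound $h(d)\gg|d|^{1/2-\ve}$, we get $(1+\lambda)^{5/6+\ve}\gg|d|^{1/6-3\ve}$. As $\ve$ is arbitrary, this is the first assertion. Under the Lindel\"of Hypothesis the right side of the display becomes $|d|^{1/2+\ve}(1+\lambda)^{-1/2+\ve}$, which gives the second.
\end{proof}

\end{document}
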